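# The Chen–Chvátal conjecture holds for all large graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected bridgeless graph on $n$ vertices has $\Omega(n^{18/17}/\log^2 n)$ metric lines. Hence the Chen–Chvátal conjecture holds for all sufficiently large graphs, for which the best previous lower bound was $\Omega(n^{2/3})$. We also construct graphs with no universal line and only $O(n^{8/7})$ lines, disproving the conjecture that such graphs have $\Omega(n^{4/3})$ lines.

## 1. Introduction

Three distinct points of a metric space are *collinear* if one of their three distances is the sum of the other two. The *line* $L(x,y)$ generated by distinct points $x,y$ consists of $x$, $y$ and all points collinear with them. A line is *universal* if it contains every point. Chen and Chvátal [4] conjectured that every metric space on $n\ge2$ points has a universal line or at least $n$ lines.

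The conjecture has remained open even for shortest-path metrics of connected graphs [6, Conjecture 2], although it is known for several classes of graphs [1, 3, 6]. The known lower bounds for an arbitrary connected graph with no universal line are:

- $\Omega(n^{2/7})$, by Chiniforooshan and Chvátal [5];
- $\Omega(n^{4/7})$, by Aboulker, Chen, Huzhang, Kapadia and Supko [2];
- $\Omega(n^{2/3})$, by Huang [7], whose bound holds in all metric spaces.

We prove a superlinear bound.

**Theorem 1.** There is a constant $c>0$ such that every connected bridgeless graph on $n\ge 3$ vertices has at least $c\,n^{18/17}/\log^2 n$ lines.

The ends of a bridge generate a universal line, so we obtain the following.

**Corollary 2.** Every sufficiently large connected graph has a universal line or more lines than vertices.

Theorem 1 also shows that only finitely many connected bridgeless graphs have fewer lines than vertices. This is the bridgeless case of a conjecture of Aboulker, Matamala, Rochet and Zamora [3, Conjecture 2.2].

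Graphs of bounded diameter have $\Omega(n^{4/3})$ lines, and complete multipartite graphs attain this order [2, 5]. It was conjectured that all graphs with no universal line have $\Omega(n^{4/3})$ lines [6, Conjecture 3]. We disprove this.

**Theorem 3.** For every integer $t\ge2$ there is a connected graph with $n=3t^7+1$ vertices, no universal line, and $O(n^{8/7})$ lines.

Thus the correct exponent for graphs lies between $18/17$ and $8/7$. We do not determine it, and we do not settle the Chen–Chvátal conjecture for small graphs or for general metric spaces.

The only result about lines that we use without proof is [5, Theorem 3]: *a metric space on $k$ points whose nonzero distances all lie in $\{1,2\}$ has $\Omega(k^{4/3})$ lines.* The four-point dichotomy behind Lemma 5 goes back to Menger [8]. Pairs generating the same line were classified in [2, 7], and ordering them by nesting is an idea from [7].

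To prove Theorem 1, we first deal with long paths of degree-2 vertices (Section 3). We then show that a graph with few lines contains many intervals of a special kind, called corridors (Section 4), and that corridors force many lines (Section 5). Section 6 combines these steps. Section 7 proves Theorem 3.

## 2. Pairs that generate the same line

In Sections 2–6, $G$ is a connected bridgeless graph with $n\ge3$ vertices and $m$ lines. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. Put $\lambda=1+\lfloor\log_2n\rfloor$, so that $1,\dots,n$ fall into $\lambda$ *dyadic ranges* $[2^i,2^{i+1})$.

A *geodesic* is a shortest path. We write $[v_1\dots v_k]$ if some geodesic visits $v_1,\dots,v_k$ in this order, where consecutive entries may coincide. We freely replace a segment of a geodesic by another geodesic with the same ends. Define
$$I(x,y)=\{v:[xvy]\},\qquad I^\circ(x,y)=I(x,y)\setminus\{x,y\},\qquad B(x,y)=\{v:[xyv]\}.$$
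We call $B(x,y)$ the *shadow at $y$*; it contains $y$. The line $L(x,y)$ is the disjoint union of $B(y,x)$, $I^\circ(x,y)$ and $B(x,y)$.

The following facts are immediate.

**(F1)** Every geodesic through $x$ and $y$ lies in $L(x,y)$. Every geodesic from $y$ to a vertex of $B(x,y)$ lies in $B(x,y)$.

**(F2)** If $u_1,\dots,u_k\ne z$ and $[u_izu_j]$ for all $i\ne j$, then no three of the $u_i$ are collinear. Any $k$ vertices with no three collinear generate $\binom k2$ distinct lines.

**(F3)** Let $z,w$ be adjacent and put $g(v)=d(w,v)-d(z,v)\in\{-1,0,1\}$. If $[zuv]$, then $g(v)\le g(u)$, with equality if and only if $[wuv]$.

From now on, **a pair means a set $e=\{x,y\}$ with $d(x,y)\ge2$**. Its *length* is $d(e)=d(x,y)$. It is *closed* if $L(e)=I(e)$, and *open* otherwise.

**Lemma 4.** Let $\{x,y\}$ be a pair with line $L$. If an edge joins $v\in B(x,y)$ to $u\in L\setminus B(x,y)$, then $v=y$. Thus a path inside $L$ can enter or leave $B(x,y)$ only at $y$.

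*Proof.* The function $d(x,\cdot)-d(y,\cdot)$ changes by at most 2 along an edge, and its values on the two shadows differ by $2d(x,y)\ge4$. So $u\in I^\circ(x,y)$. Hence $d(x,v)\le d(x,u)+1\le d(x,y)$, which forces $v=y$. ∎

Two pairs are *aligned* if one geodesic contains all their ends. They are *antipodal* if they are disjoint and the ends of each lie in the interval $I(\cdot)$ of the other.

**Lemma 5.** Two distinct open pairs with the same line are aligned. Two distinct closed pairs with the same line are antipodal.

*Proof.* Let $e,f$ be non-aligned pairs with the same line $L$. Any three of their ends are collinear, so there are four ends. Name them $a,b,c,u$ with $d(a,c)$ largest, so that $[abc]$ and $[auc]$. Each of $[abu]$, $[aub]$, $[cbu]$, $[cub]$ would put all four on a geodesic. Therefore $[bau]$ and $[bcu]$.

Suppose the pairs are $\{a,b\}$ and $\{c,u\}$. Then $c\in B(a,b)$ and $u\in B(b,a)$. By Lemma 4, a geodesic from $c$ to $u$ passes through $b$, contradicting $[bcu]$. The case $\{a,u\},\{b,c\}$ is symmetric.

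So the pairs are $\{a,c\}$ and $\{b,u\}$, and they are antipodal. A vertex $v\in B(a,c)\setminus\{c\}$ would satisfy $[bcv]$ and $[ucv]$, so (F2) would give $v\notin L(b,u)$. Hence $B(a,c)=\{c\}$, and by symmetry both pairs are closed.

Finally, aligned closed pairs with the same line contain each other on a common geodesic, so they are equal. ∎

Two distinct aligned pairs *overlap* if an end of one lies in $I^\circ$ of the other. As intervals of a common geodesic, they are then *nested* or *crossing*. Aligned pairs that do not overlap can be written $\{x,y\},\{x',y'\}$ with $[xyy'x']$, possibly with $y=y'$.

We need two more definitions for a pair $\{x,y\}$.

- The end $y$ is *bypassed* if $I(x,v)\not\subseteq L(x,y)$ for some $v\in B(x,y)$.
- A *pinch* of $B(x,y)$ is a vertex $q\in B(x,y)\setminus\{y\}$ such that every $v\in B(x,y)$ satisfies $[yvq]$ or $[yqv]$. This notion depends only on $y$ and the set $B(x,y)$.

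**Lemma 6.** Let $e=\{x,y\}$ and $f$ be aligned pairs with the same line $L$.

(a) If $f=\{x',y'\}$ and $[xyy'x']$, then $B(y,x)=B(x',x)\subseteq B(x',y')$, and the end $x$ of $e$ is not bypassed.

(b) If $y\in I^\circ(f)$, then the end of $f$ that lies in $B(x,y)$ is a pinch of $B(x,y)$.

*Proof.* (a) Let $v\in B(y,x)$. A geodesic from $x$ to $v$ lies in $B(y,x)$, so it avoids $y'$. It starts in $B(x',y')$, so Lemma 4 gives $v\in B(x',y')$. Hence every geodesic from $y'$ to $v$ lies in $L$, and by Lemma 4 it contains $x$. This gives $[x'y'yxv]$. So $v\in B(x',x)$ and $I(y,v)\subseteq I(y',v)\subseteq L$. The inclusion $B(x',x)\subseteq B(y,x)$ is clear.

(b) Write $f=\{p,q\}$ with $q\in B(x,y)$ and $p\notin B(x,y)$. Let $v\in B(x,y)\subseteq L(p,q)$. The relation $[qpv]$ is impossible, since it gives $p\in I(y,v)\subseteq B(x,y)$. If $[pqv]$, then $[yqv]$. If $[pvq]$, then a geodesic from $p$ through $v$ to $q$ enters $B(x,y)$ at $y$, so $[yvq]$. ∎

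**Lemma 7.** Each line is generated by $O(\sqrt m)$ closed pairs.

*Proof.* Let $e_1,\dots,e_k$ be closed pairs with the same line. They are pairwise antipodal. Summing the four distances between two of them shows that they have a common length $D$. Let $A$ be the set of their ends, and let $a'$ denote the mate of $a\in A$. Then $d(a,b)+d(a,b')=D$ for all $a,b\in A$. We show that $m\ge\binom k2$.

If $D=2$, choosing one end from each pair gives a clique, and (F2) applies.

Let $D\ge3$. For each $i<j$ choose $a\in e_i$ and $b\in e_j$ with $d(a,b)\ge D/2$. Then $\{a,b\}$ is an open pair whose line contains $a'$ and $b'$. If $u\in A\cap I^\circ(a,b)$, then
$$|d(a,u')-d(b,u')|<d(a,b)<2D-d(a,b)=d(a,u')+d(b,u'),$$
so $u'\notin L(a,b)$. Hence two chosen pairs with the same line cannot overlap, and can be labelled so that $[xyy_1x_1]$. Each has length at least $D/2$, and $d(x,x_1)\le D$. So $y=y_1$ and $x_1=x'$, which means that they were chosen for the same $i,j$. Thus the chosen pairs have distinct lines. ∎

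## 3. Threads

In a cycle of length $k$, suppose $2\le d(x,y)<k/2$. The vertices outside $L(x,y)$ are those whose opposite point on the cycle (a vertex or an edge midpoint) lies strictly inside the shorter arc between $x$ and $y$. This set determines $\{x,y\}$. So cycles have $\Omega(n^2)$ lines, and we assume from now on that $G$ is not a cycle.

A *thread* is a component of the subgraph induced by the vertices of degree 2. Each thread $T$ is a path; let $|T|$ be its number of vertices.

**Lemma 8.** $\sum_{T:\,|T|\ge8}|T|^2\lesssim m$.

*Proof.* Let $|T|\ge8$, and let $C$ be a shortest cycle through a fixed edge of $T$. Then $C$ contains $T$. Also, distances in $C$ equal distances in $G$. Indeed, a shortcut between two vertices of $C$, together with one of the two arcs, would form a shorter closed walk using the fixed edge exactly once.

Consider the $\Omega(|T|^2)$ pairs in $T$ whose distance along $T$ is between $2$ and $|T|/4$. They are open, and their intervals lie in $T$. By the remark on cycles, their lines have distinct intersections with $C$.

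Suppose one of them has the same line as such a pair from another thread. These two pairs do not overlap, so we can label them with $[xyy'x']$ and $x,y\in T$. Choose $v\in C\cap B(y,x)$ with $d(y,v)=\lfloor|C|/2\rfloor$. Lemma 6(a) gives $[x'yv]$, so $y$ has a neighbour at distance $\lfloor|C|/2\rfloor+1$ from $v$. This is impossible, because both neighbours of $y$ lie on $C$. ∎

## 4. Finding corridors

A pair $\{p,q\}$ is a *corridor* if, whenever $z\in I^\circ(p,q)$ has a neighbour $w\notin I(p,q)$, both $[pzw]$ and $[qzw]$ hold. A *gate* of the corridor is a vertex of $I^\circ(p,q)$ that lies on every geodesic from $p$ to $q$.

**Lemma 9.** Let the pairs $\{x,y\}$ and $\{x',y'\}$ generate $L$. Suppose they lie on a geodesic $P$ on which $x,x'$ precede $y$ and $y$ precedes $y'$, with $d(y,y')\ge2$. Let $x_0$ be the earlier of $x,x'$.

If $I(x_0,y')\subseteq L$, then $\{y,y'\}$ is a corridor. Moreover, if a pair on $P$ generates $L$ and its later end lies strictly between $y$ and $y'$, then that end is a gate.

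*Proof.* Let $z\in I^\circ(y,y')$ have a neighbour $w\notin I(y,y')$. Note that $z\in I^\circ(x',y')$ and $z\in B(x,y)\setminus\{y\}$.

If $w\in L$, Lemma 4 gives $w\in I(x',y')\cap B(x,y)$. A geodesic from $x'$ through $w$ to $y'$ then enters $B(x,y)$ at $y$. So $w\in I(y,y')$, a contradiction.

Thus $w\notin L$. With $g$ as in (F3), this gives $g(x_0)\le g(x)<g(y)\le1$. Since $z\in I(x_0,y')$ and $w\notin I(x_0,y')$, we also have $g(x_0)+g(y')>0$. These inequalities force $g(x_0)=0$ and $g(y)=g(y')=1$. That is, $[yzw]$ and $[y'zw]$.

For the last claim, every geodesic from $y$ to $y'$ lies in $L$ and enters the shadow at the end in question. Apply Lemma 4. ∎

**Proposition 10.** Let $U$ be a set of $N$ vertices with mutual distances at least $\ell\ge1$, and let $s\ge1$ be an integer. If every corridor has fewer than $s$ gates in $U$, then
$$N^2\lesssim ms\Big(\sqrt m+\sqrt{sn/\ell}\Big).$$

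*Proof.* Assume $N\ge2$. For $u\in U$, let $r(u)$ be the least radius of a closed ball about $u$ containing more than $N/2$ vertices of $U$. Any two such balls meet, so $d(u,v)\le r(u)+r(v)$ for all $u,v\in U$.

Call $\{u,v\}\subseteq U$ *long* if $d(u,v)\ge\max(r(u),r(v))$. Each $u$ has at least $N/2$ vertices of $U$ at distance at least $r(u)$. List $U$ by non-increasing $r$. Then the $i$th vertex forms a long set with at least $N/2-i$ later vertices, so there are at least $N^2/8-O(N)$ long sets.

If two long pairs satisfy $[xyy'x']$, then $d(x,x')\ge r(x)+d(y,y')+r(x')$, so $y=y'$. Thus
$$\text{aligned long pairs overlap or share an end.}\tag{1}$$

The neighbourhood of a vertex is a metric space with nonzero distances in $\{1,2\}$, and its lines are restrictions of lines of $G$. By [5, Theorem 3], all degrees are $O(m^{3/4})$. So $O(Nm^{3/4})$ long sets are edges. By Lemma 7, $O(m^{3/2})$ long sets are closed pairs.

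It therefore suffices to show, for each line $L$, that the family $\mathcal F$ of open long pairs generating $L$ satisfies
$$|\mathcal F|\lesssim s\big(\sqrt m+\sqrt{sn/\ell}\big).$$
The members of $\mathcal F$ are pairwise aligned. Order them by inclusion of their intervals, that is, by nesting. The size of a poset is at most its largest chain size times its largest antichain size, so we bound these.

*Chains.* A chain of $k$ pairs lies on one geodesic, in the order $x_k\le\dots\le x_1<y_1\le\dots\le y_k$. By symmetry, assume that at least $(k+1)/2$ of the $y_i$ are distinct. If $k\ge2s+2$, Lemma 9 shows that $\{y_1,y_k\}$ is a corridor with at least $s$ gates in $U$. Hence $k\le2s+1$.

*Antichains.* Fix a member $\{x,y\}$ of an antichain. By (1), every other member has $x$ or $y$ as an end or in its interior $I^\circ$. Two members $\{u,y\},\{u',y\}$ satisfy $[uyu']$, so by (F2) there are $O(\sqrt m)$ members with end $y$. By symmetry between $x$ and $y$, it remains to bound the number $a$ of members with $y$ in their interior.

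These members cross $\{x,y\}$, so we can write them as $\{x_i,y_i\}$ with $[xx_iyy_i]$. By Lemma 4, each $x_i$ lies on every geodesic from $x$ to $y$. By Lemma 6(b), each $y_i$ is a pinch of $B(x,y)$. So all these vertices lie on one geodesic. As no two members are nested, we may number them so that the order is
$$x_1<\dots<x_a<y_1<\dots<y_a.$$
In particular, $n\ge d(x_i,y_i)\ge a\ell$ for every $i$.

Suppose $j=i+s+1\le a$. If $I(x_i,y_j)\subseteq L$, Lemma 9 gives a corridor with the $s$ gates $y_{i+1},\dots,y_{j-1}$. So some geodesic $R_i$ from $x_i$ to $y_j$ is not contained in $L$. Let $R_i^*$ be its initial segment of length $d(x_i,y_i)$. The function $h=d(x_1,\cdot)$ increases by one at each step of $R_i$.

We claim that $R_i^*$ and $R_k^*$ are disjoint whenever both are defined and $k\ge j$. Suppose they share a vertex $v$. Comparing values of $h$ gives $[x_jx_kvy_j]$, so $I(v,y_j)\subseteq L$. A geodesic from $x_j$ through $v$ to $y_j$ lies in $L$ and enters $B(x_i,y_i)$, so it contains $y_i$. Since $h(v)\le h(y_i)$, we get $d(v,y_i)=h(y_i)-h(v)$. Hence $v\in I(x_i,y_i)$ and $I(x_i,v)\subseteq L$. So all of $R_i$ lies in $L$, a contradiction.

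We thus have $\lfloor(a-1)/(s+1)\rfloor$ disjoint paths, each with at least $a\ell$ vertices. Together with $a\ell\le n$, this gives $a^2\ell\le2(s+1)n$. So antichains have size $O(\sqrt m+\sqrt{sn/\ell})$, as required. ∎

## 5. Corridors force many lines

A pair $e$ is *leaky* if some vertex of $I^\circ(e)$ has a neighbour outside $L(e)$. A *star* is a family of pairs $\{x_i,y_i\}$ with the same line such that $[x_iy_iy_jx_j]$ for all $i\ne j$. The vertices $x_i$ are its *tips*.

**Lemma 11.**

(a) A family of pairwise aligned, non-overlapping, leaky pairs with the same line becomes a star after deleting at most one member.

(b) In a star, the tip shadows $B_i=B(y_i,x_i)$ are pairwise disjoint, and $B_j\subseteq B(x_i,y_i)$ for $j\ne i$. The pair $\{x_i,x_j\}$ has shadows $B_i$ and $B_j$, and it is leaky if the star has at least three members.

*Proof.* Let $L$ be the common line.

(a) No geodesic contains four members. Otherwise, take a vertex $z$ interior to the first of them, with a neighbour $w\notin L$. The function $g$ of (F3) would strictly decrease across each of the other three, although it takes only three values.

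For a member $e$, each other member lies in one of the two shadows of $e$. Call $e$ *inner* if both shadows contain members. Suppose $e=\{x,y\}$ and $e'=\{x',y'\}$ are both inner, with $[xyy'x']$. Take members $f\subseteq B(y,x)$ and $f'\subseteq B(y',x')$. By Lemma 6(a), $f$ and $f'$ lie in opposite shadows of $e$, and also in opposite shadows of $e'$. A geodesic containing $f$ and $f'$ lies in $L$, so by Lemma 4 it contains $e$ and $e'$. This is a contradiction.

Delete the inner member, if there is one. Label each remaining member so that all the others lie in $B(x_i,y_i)$. The result is a star.

(b) Everything except leakiness follows from Lemma 6(a). Consider three members, numbered $1,2,3$. The tip $x_3$ is not in $B_1\cup B_2$, and
$$d(x_1,x_3)+d(x_3,x_2)\ge d(x_1,x_2)+2d(x_3,y_3).$$
So $x_3\notin L(x_1,x_2)$.

A geodesic from $y_1$ to $x_3$ lies in $B(x_1,y_1)\subseteq L$. Both its ends lie in $B(x_2,y_2)$, so by Lemma 4 it stays in that set too. It therefore avoids $B_1\cup B_2$. It starts in $I^\circ(x_1,x_2)$ and ends outside $L(x_1,x_2)$, so one of its edges shows that $\{x_1,x_2\}$ is leaky. ∎

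Call a vertex set *admissible* if either all its vertices have degree at least 3, or all have degree 2 and no two lie in the same thread.

**Proposition 12.** Let $S$ be an admissible set of $N\ge1$ vertices. Suppose $S$ is partitioned into blocks of size $s$, each consisting of gates of some corridor. Then $s\lesssim\lambda^3M^2$, where $M=1+m/N$.

*Proof.* We may assume $s\ge24$.

**Step 1: bounding stars.** Call the end $y$ of a pair $\{x,y\}$ *free* if $B(x,y)\ne\{y\}$ and $B(x,y)$ has no pinch in $S$. Call a pair in $S$ *good* if it is leaky, both its ends are free, and the sizes of its two shadows differ by a factor of at most 2.

Good pairs with a given line are open, hence aligned. They do not overlap, by Lemma 6(b). By Lemma 11(a), all but at most one of them form a star, say with $k$ members. Choose the member with the smallest tip shadow, of size $b$. Its other shadow has size at least $(k-1)b$ by Lemma 11(b), and at most $2b$ because the pair is good. So $k\le3$, and there are at most $4m$ good pairs in all.

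Call a vertex of $S$ *light* if it lies in at most $16m/N$ good pairs. At least $N/2$ vertices are light. We claim that
$$\text{a star whose tips are all light and free has }O(\lambda M)\text{ members.}\tag{2}$$
Indeed, suppose the star has at least three members. By Lemma 11(b), any two tips whose shadow sizes lie in the same dyadic range form a good pair. So each range accounts for at most $1+16m/N$ tips.

**Step 2: three kinds of gates.** For each block, fix its corridor $\{p,q\}$ and put $J=I(p,q)$. Order the vertices of $J$ by their *level* $d(p,\cdot)$. The gates are exactly the vertices of $I^\circ(p,q)$ that are alone on their level in $J$.

Disregard the first and last vertex of each block. For any other vertex $y$ of the block, consider a geodesic from $p$ to $q$. Let $y^+$ be its first vertex of degree at least 3 at or after $y$, and let $y^-$ be its last such vertex at or before $y$. So either $y^-=y=y^+$, or $y^-,y^+$ are the vertices just outside the two ends of the thread of $y$. By admissibility, $y^-$ and $y^+$ exist, all vertices of $J$ from $y^-$ to $y^+$ are gates, and $y$ is the only vertex of $S$ among them.

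At least one of the following holds:

- $y$ is *upward*: $y^+$ has two neighbours in $J$ on the next level;
- $y$ is *downward*: $y^-$ has two neighbours in $J$ on the previous level;
- $y$ is *spiky*: each of $y^-,y^+$ has a neighbour outside $J$.

At least $N/2-2N/s\ge N/4$ light vertices have been classified, so at least $N/12$ of them are of one kind. Reversing all the corridors exchanges the first two kinds. Two cases remain.

**Step 3: at least $N/12$ vertices are upward.** Let $y,y'$ be upward vertices of one block, with $y$ before $y'$. Let $z$ be the first gate after $y^+$, and let $z'=(y')^+$. Then $[zy'z']$. Choose distinct $a,b\in J$ on the level just before $z$, and distinct $a',b'\in J$ on the level just after $z'$. Associate with $(y,y')$ the open pair $e=\{a,a'\}$. Note that $I^\circ(e)=I(z,z')$.

Given $e$ and the choice of its end $a'$, we recover $y'$ as the vertex of $S\cap I^\circ(e)$ nearest to $a'$. This identifies the block, and the level of $a$ then identifies $y$. By convexity there are $\Omega(Ns)$ choices of $(y,y')$, so we obtain $\Omega(Ns)$ distinct pairs. We show that their lines are distinct.

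We have $d(b,a')=d(a,a')\ge2$ and $d(a,b)\le2$, so $b\notin L(e)$. Likewise $b'\notin L(e)$. Since $b\in I(a',p)$ and $b'\in I(a,q)$, both ends of $e$ are bypassed. By Lemma 6(a), another of our pairs $f=\{u,v\}$ with the same line must overlap $e$. In what follows we use the symmetry that exchanges $(p,a,b,z)$ with $(q,a',b',z')$.

If the pairs are nested, we may assume $[auva']$ with $v\ne a'$, after exchanging $e$ and $f$ if necessary. Then $[uvz'b']$, so $b'\in L(f)$, a contradiction.

If the pairs cross, we may assume $[aua'v]$, with all four vertices distinct. By Lemma 6(b), either $[a'qv]$ or $[a'vq]$. In the first case $[uz'b'qv]$, so $b'\in L(f)$. In the second case $[pbzuvq]$, so $b\in L(f)$. Both are contradictions.

Hence $Ns\lesssim m$, and $s\lesssim M$.

**Step 4: at least $N/12$ vertices are light and spiky.** In a corridor of length $D$, group the levels $h\in\{1,\dots,D-1\}$ according to whether $h\le D/2$ and according to $\lfloor\log_{3/2}\min(h,D-h)\rfloor$. This gives $O(\lambda)$ *windows*. If gates $x,y$ lie in one window, with $x$ before $y$, then
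$$d(p,x)\ge2d(x,y)\quad\text{and}\quad d(y,q)\ge2d(x,y).\tag{3}$$

Let $\mathcal E$ consist of the pairs of light spiky vertices that lie in the same block and window and have another spiky vertex of the block between them. There are $O(\lambda N/s)$ combinations of block and window. By convexity,
$$Ns/\lambda\lesssim|\mathcal E|+N.\tag{4}$$

Let $u$ be a spiky vertex between two vertices $x,y$ of its block, and let $w\notin J$ be a neighbour of $u^+$. The corridor property gives $[xu^+w]$ and $[yu^+w]$. By (F2),
$$w\notin L(x,y).\tag{5}$$
So all pairs in $\mathcal E$ are leaky. They are also open, since their shadows contain $p$ and $q$.

Now let $\{x,y\}\in\mathcal E$, with $x$ before $y$, and suppose $v\in S$ is a pinch of $B(x,y)$. Let $w\notin J$ be a neighbour of $y^+$. Both $w$ and $q$ lie in $B(x,y)$. The interval $I(y,w)$ consists of $w$ and the path from $y$ to $y^+$, and that path does not contain $v$. Since $v$ is a pinch, $[ywv]$ follows. Now $[yvq]$ would put $w$ in $J$. Therefore
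$$[ywv]\quad\text{and}\quad[yqv].\tag{6}$$
This has two consequences, each of which also holds with the corridor reversed.

First, suppose $y\in I^\circ(f)$ for some $f\in\mathcal E$ with the same line as $\{x,y\}$. By Lemma 6(b), (6) and (3), we have $d(f)>d(y,q)\ge2d(x,y)$. So *members of $\mathcal E$ with the same line and with lengths in the same dyadic range do not overlap.*

Second, suppose the end $y$ of $\{x,y\}$ is not free, and take $v,w$ as in (6). For any later vertex $y'$ of the block, (6) gives $v\in B(x,y')$ and $w\in I(x,v)$, while (5) gives $w\notin L(x,y')$. So the end $y'$ of $\{x,y'\}$ is bypassed. Hence, for each $x$ and each direction, at most one pair $\{x,y\}\in\mathcal E$ has its end $y$ neither free nor bypassed. Delete these pairs, of which there are at most $2N$. Now *every end of every remaining pair is free or bypassed.*

Fix a line and a dyadic range of lengths. By Lemma 11(a), all but at most one of the corresponding remaining pairs form a star. If this star has at least two members, its tips are not bypassed, by Lemma 6(a), so they are free. They are also light, so by (2) the star has $O(\lambda M)$ members.

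Summing over lines and ranges gives $|\mathcal E|\lesssim N+m\lambda^2M$. With (4), this yields $s\lesssim\lambda^3M^2$. ∎

## 6. Proof of Theorem 1

We first find an admissible set $S$ of some size $N$, with mutual distances at least $\ell\ge1$, such that
$$N\ell\ge\frac n{4\lambda}\qquad\text{and}\qquad N\ell^2\lesssim N+m.\tag{7}$$

If at least half the vertices have degree at least 3, let $S$ consist of these vertices and take $\ell=1$.

Otherwise, at least half the vertices lie in threads. Choose a power of two $\ell$ such that the threads with $\ell\le|T|<2\ell$ contain at least $n/(2\lambda)$ vertices. Let $S$ contain one middle vertex of each such thread. Each chosen vertex is at distance at least $\ell/2$ from every vertex outside its thread, so the mutual distances are at least $\ell$. The first inequality in (7) is clear. The second is trivial for $\ell<8$, and follows from Lemma 8 for $\ell\ge8$.

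Put $M=1+m/N$ and $s=\lceil C\lambda^3M^2\rceil$, where $C$ is a large absolute constant. Repeatedly remove from $S$ a set of $s$ gates of one corridor, for as long as this is possible. If at least $N/2$ vertices were removed, they would contradict Proposition 12 for large $C$. So at least $N/2$ vertices remain, and Proposition 10 applies to them. Using $m\le MN$ and $n/\ell\le4\lambda N$, we get
$$N^2\lesssim ms\big(\sqrt m+\sqrt{sn/\ell}\big)\lesssim\lambda^5M^4N^{3/2}.$$
Thus $N\lesssim\lambda^{10}M^8$, that is, $N^9\lesssim\lambda^{10}(N+m)^8$. By (7),
$$\Big(\frac n{4\lambda}\Big)^{18}\le N^9\,(N\ell^2)^9\lesssim\lambda^{10}(N+m)^{17}.$$
So $n^{18/17}\lambda^{-28/17}\lesssim N+m\le n+m$. Since $28/17<2$, the theorem follows for large $n$. Decreasing $c$ covers the remaining values of $n$. ∎

## 7. Proof of Theorem 3

Like X. Chen's example of cycles sharing one vertex [6, Section 3.4], our graph consists of many pieces glued at a vertex. Our pieces are ladders with three rails and widely spaced rungs.

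**The graph.** Take a vertex $o$ of height $0$ and $t^4$ *legs*. Each leg has three *rails*, numbered $0,1,2$. A rail is a path whose vertices have heights $1,\dots,t^3$, and its vertex of height 1 is adjacent to $o$. For $1\le j\le t^2$, the vertex of height $jt$ on rail $j\bmod2$ is joined by *rungs* to the other two vertices of that height in its leg.

The graph has $n=3t^7+1$ vertices and is bridgeless. Its only cut vertex is $o$, and every geodesic from $o$ follows a single rail.

Fix two distinct rails of one leg. Put $\delta_0=0$. For $j\ge1$, put $\delta_j=1$ if a rung joins the two rails at height $jt$, and $\delta_j=2$ otherwise. The distance between the vertex of height $h$ on one rail and the vertex of height $h'$ on the other is
$$\min_{0\le j\le t^2}\big(|h-jt|+|h'-jt|+\delta_j\big).\tag{8}$$
Indeed, each term is the length of a walk. Conversely, a path through $o$ has length at least $h+h'$. Any other path uses a rung at some height $jt$, and it uses at least two rungs unless $\delta_j=1$.

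**There is no universal line.** The line generated by an edge misses every vertex equidistant from its ends. For a rung, $o$ is such a vertex.

Consider a rail edge with heights $jt+a$ and $jt+a+1$, where $0\le a<t$. This includes the edges at $o$. Choose a second rail of the same leg for which $|\delta_{j+1}-\delta_j|=1$; the pattern of rungs always allows this. For heights between $jt$ and $(j+1)t$, the minimum in (8) is attained at $j$ or $j+1$. The vertex of height $jt+b$ on the second rail is therefore equidistant from the ends of the edge, where
$$b=\begin{cases}t-a&\text{if }\delta_{j+1}=\delta_j+1,\\ t-a-1&\text{if }\delta_{j+1}=\delta_j-1.\end{cases}$$

Now suppose $d(x,y)\ge2$ and $L(x,y)$ is universal. By Lemma 4, an end whose shadow has more than one vertex is a cut vertex. If $x,y\ne o$, it follows that $L(x,y)=I(x,y)$, which misses a whole leg. If $x=o$, the line misses the top vertices of the other two rails in the leg of $y$. Both cases are contradictions.

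**Counting lines.** There are $O(t^7)$ lines of the form $L(o,y)$. If $x,y$ lie in different legs, then $L(x,y)$ consists of $o$ and the rails of $x$ and $y$. This gives $O(t^8)$ lines. It remains to show that the vertices of one leg generate $O(t^4)$ lines among themselves.

Fix a leg. There are $O(t^4)$ choices of two of its vertices with heights differing by at most $20t$. To handle the other choices, partition the leg into $O(t^2)$ *cells*. Each vertex of height divisible by $t$ is a cell, and so is each path left after deleting these vertices.

We claim that $L(x,y)=L(x',y)$ whenever $x,x'$ lie in one cell $T$ and $y$ is a vertex of the leg whose height differs from every height in $T$ by more than $10t$. Applying the claim at both ends shows that each remaining line depends only on two cells, which gives $O(t^4)$ lines.

To prove the claim, assume $x\ne x'$, so that all vertices of $T$ have degree 2. Let $h$ denote height in the fixed leg, and put $h(v)=-d(o,v)$ outside it. By (8), every $u$ in the leg and every vertex $v$ satisfy
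$$|h(u)-h(v)|\le d(u,v)\le|h(u)-h(v)|+2t.$$
Any two rails of the leg are joined at one of any two consecutive rung heights. Hence, if $|h(u)-h(v)|\ge2t$, then
$$d(u,v)=|h(u)-h(v)|+\varepsilon,\tag{9}$$
where $\varepsilon=1$ if $v$ is on another rail of the same leg, and $\varepsilon=0$ otherwise.

By (9), $T$ lies in both $L(x,y)$ and $L(x',y)$, and every geodesic from $y$ to a vertex of $T$ enters $T$ from the side facing $y$. Let $v\in L(x,y)\setminus T$.

- If $[yvx]$, then $v$ lies on a geodesic from $y$ to the vertex just before $T$. So $[yvx']$.
- If $[yxv]$, then the corresponding geodesic runs through all of $T$. So $[yx'v]$.
- If $[xyv]$, then $d(x,v)>10t$, so $|h(v)-h(x)|>8t$. The heights of $v$ and $y$ lie on the same side of $h(x)$, since otherwise $d(y,v)>d(x,v)$. By (9), $d(x,v)-d(x',v)=d(x,y)-d(x',y)$. So $[x'yv]$.

Thus $L(x,y)\subseteq L(x',y)$, and symmetry proves the claim. The graph has $O(t^8)=O(n^{8/7})$ lines. ∎
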